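\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Supersaturation for Eventown via Low-Degree Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Span}{\operatorname{span}}

\begin{document}
\maketitle

\begin{abstract}
By the eventown theorem, at most $2^{\lfloor n/2\rfloor}$ even-sized subsets
of $[n]$ can have pairwise even intersections. O'Neill conjectured that, for a
wide range of $s$, any $2^{\lfloor n/2\rfloor}+s$ even-sized subsets determine
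at least $s\,2^{\lfloor n/2\rfloor-1}$ pairs with odd intersection. Han, Zhang
and Zhao proved this for $s\le 2^{\lfloor n/2\rfloor}/26$ using generator
switching, Fourier analysis and a greedy decomposition into layers. We give a
short proof, which covers the larger range $s\le 2^{\lfloor n/2\rfloor}/12$.
It rests on one observation: in a counterexample, the sets lying in fewer than
$2s$ odd pairs would form an eventown family. The same observation gives a
stability and removal result.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and, throughout the paper,
\[
 N=2^{\lfloor n/2\rfloor}.
\]
A family $\cF\subseteq 2^{[n]}$ is an \emph{eventown family} if $|A\cap B|$ is
even for all $A,B\in\cF$, including $A=B$. The largest such families have
exactly $N$ members, as shown by Berlekamp~\cite{Berlekamp} and
Graver~\cite{Graver}.

The corresponding \emph{supersaturation problem} concerns families that exceed
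this size. Given a family $\cF$ of even-sized subsets of $[n]$, let $e(\cF)$
count the unordered pairs of its members whose intersection has odd size. How
small can $e(\cF)$ be when $|\cF|=N+s$? O'Neill~\cite{ONeill} raised this
question, proved the bound below for $s=1,2$, and conjectured that it holds
much more widely.

\begin{conjecture}[O'Neill~\cite{ONeill}]\label{conj:oneill}
For $1\le s\le N-2^{\lfloor n/4\rfloor}$, every family $\cF$ of $N+s$
even-sized subsets of $[n]$ satisfies $e(\cF)\ge sN/2$.
\end{conjecture}

Half of this bound was obtained by Antipov and Cherkashin~\cite{AC} for even
$n$, and by Wei, Zhao, Zhang and Ge~\cite{WZZG} for all $n$. The latter
authors also proved the full bound for $s\le 2^{\lfloor n/8\rfloor}/n$ and
large $n$. Han, Zhang and Zhao~\cite[Theorem~1.2]{HZZ} then reached a range
linear in $N$, namely $s\le N/26$. They repeatedly remove a maximum eventown
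subfamily, and they count the odd pairs between each layer and the remaining
sets by combining a switching argument on cosets with a weighted Fourier
estimate. As for constructions, Niu, Hang and Cao~\cite{NHC}, extending
examples of O'Neill, showed that the value $sN/2$ is attained for every
$1\le s\le N-2$.

We give a short, self-contained proof of the theorem of Han, Zhang and Zhao,
with $26$ replaced by $12$.

\begin{theorem}\label{thm:main}
For $1\le s\le N/12$, every family $\cF$ of $N+s$ even-sized subsets of $[n]$
satisfies $e(\cF)\ge sN/2$.
\end{theorem}

The proof uses neither switching nor layers. Join two members of $\cF$ when
their intersection is odd, and suppose that there are fewer than $sN/2$ edges.
Among the common non-neighbors of two adjacent vertices, the eventown bound
drops from $N$ to $N/2$. Two adjacent vertices of low degree would have far
more than $N/2$ common non-neighbors, and these alone would span too many
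edges. The low-degree vertices therefore form a large eventown family, and a
direct count finishes the proof.

That last count is taken from Wei, Zhao, Zhang and
Ge~\cite[Section~4]{WZZG}, who build on~\cite{ONeill}; see also
\cite[Lemma~3.3]{HZZ}. Our one estimate, Lemma~\ref{lem:key}, is the standard
spectral bound used in~\cite{AC,WZZG}, a form of Lindsey's lemma, in a space
of two dimensions fewer. Passing to the orthogonal complement of a
non-orthogonal pair is also standard; see, for example,~\cite{MP}. What we add
is the use of this estimate to show that the low-degree vertices are
independent. This step has analogues in quantum information. Gross, Nezami
and Walter~\cite{GNW} use the fact that Pauli operators with large expectation
in a state commute, and Tang and Steckmann~\cite{TS} exploit a similar loss of
a factor two caused by an anticommuting pair.

\paragraph{Organization.}
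Section~\ref{sec:model} sets up the linear algebra, Section~\ref{sec:key}
contains the estimate for common non-neighbors, and Section~\ref{sec:proof}
proves Theorem~\ref{thm:main}. Section~\ref{sec:stability} records a
by-product on stability and removal.

\section{The vector-space model}\label{sec:model}

We may assume that $n$ is odd: if $n$ is even, adding an unused point to the
ground set changes neither $N$ nor $e(\cF)$. Regard the even-sized subsets of
$[n]$ as the vectors of a subspace $\cV\le\mathbb F_2^n$, so that
$|\cV|=2^{n-1}=N^2$. The bilinear form
$\langle x,y\rangle=\sum_i x_iy_i\in\mathbb F_2$ gives the parity of an
intersection, and $\langle x,x\rangle=0$ for all $x\in\cV$. Call $x,y\in\cV$
\emph{adjacent} if $\langle x,y\rangle=1$. Then $e(\cF)$ is the number of
edges spanned by $\cF$.

The form is nondegenerate on $\cV$. Indeed, since $n$ is odd, a nonempty
even-sized set contains some point $i$ and misses some point $j$, and so it is
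adjacent to $\{i,j\}$. Hence $|\cW||\cW^\perp|=N^2$ for every subspace
$\cW\le\cV$, where $\cW^\perp$ is the orthogonal complement within $\cV$.

\begin{lemma}[Large eventown families]\label{lem:span}
Let $\cE\subseteq\cV$ be an eventown family with $|\cE|>N/2$. Then
$\cW=\Span(\cE)$ is an eventown family of size $N$, and every
$x\in\cV\setminus\cW$ has exactly $N/2$ neighbors in $\cW$.
\end{lemma}

\begin{proof}
Bilinearity gives $\cW\subseteq\cW^\perp$, so $\cW$ is eventown and
$|\cW|\le N$. As $|\cW|$ is a power of two exceeding $N/2$, we have $|\cW|=N$
and $\cW=\cW^\perp$. Thus, for $x\notin\cW$, the linear map
$w\mapsto\langle x,w\rangle$ is nonzero on $\cW$, and it equals $1$ on half of
$\cW$.
\end{proof}

\section{The estimate for common non-neighbors}\label{sec:key}

\begin{lemma}[Common non-neighbors]\label{lem:key}
Let $x,y\in\cV$ be adjacent, and suppose that every member of
$\cG\subseteq\cV$ is orthogonal to both $x$ and $y$. Then
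\[
 4e(\cG)\ge|\cG|\left(|\cG|-\frac N2\right).
\]
In particular, if $|\cG|\ge 3N/4$, then $e(\cG)\ge 3N^2/64$.
\end{lemma}

\begin{proof}
For $z\in\cV$, put $h(z)=\sum_{g\in\cG}(-1)^{\langle z,g\rangle}$. By
nondegeneracy, the inner sum below vanishes unless $g=g'$, so
\[
 \sum_{z\in\cV}h(z)^2
 =\sum_{g,g'\in\cG}\ \sum_{z\in\cV}(-1)^{\langle z,g+g'\rangle}
 =N^2|\cG|.
\]
The four sets $\cG$, $\cG+x$, $\cG+y$, $\cG+x+y$ are pairwise disjoint,
because $(\langle z,x\rangle,\langle z,y\rangle)$ equals $(0,0)$, $(0,1)$,
$(1,0)$, $(1,1)$ on them, respectively. They contribute equally to the sum of
$h(z)^2$, because $h(z+x)=h(z+y)=h(z)$ for all $z$. Hence
$\sum_{z\in\cG}h(z)^2\le N^2|\cG|/4$.

Of the $|\cG|^2$ ordered pairs in $\cG$, exactly $2e(\cG)$ are adjacent.
Therefore, by the Cauchy--Schwarz inequality,
\[
 |\cG|^2-4e(\cG)
 =\sum_{z\in\cG}h(z)
 \le\Bigl(|\cG|\sum_{z\in\cG}h(z)^2\Bigr)^{1/2}
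 \le\frac N2\,|\cG|.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $e(\cF)<sN/2$. Let $d(x)$ be the number of neighbors of $x$ in
$\cF$, and set
\[
 \cE=\{x\in\cF: d(x)<2s\}.
\]
Summing degrees gives $2s\,|\cF\setminus\cE|\le 2e(\cF)<sN$, and so
\begin{equation}\label{eq:few}
 |\cF\setminus\cE|<N/2.
\end{equation}

We claim that $\cE$ is eventown. If $x,y\in\cE$ were adjacent, then at least
\[
 N+s-d(x)-d(y)>N-3s\ge 3N/4
\]
members of $\cF$ would be orthogonal to both. Lemma~\ref{lem:key} would then
give
\[
 e(\cF)\ge\frac{3N^2}{64}>\frac{N^2}{24}\ge\frac{sN}{2},
\]
contrary to our assumption. This proves the claim.

By \eqref{eq:few} we have $|\cE|>N/2$, so Lemma~\ref{lem:span} applies to
$\cW=\Span(\cE)$. Let $t=|\cW\setminus\cF|$. Since $|\cW|=N$, exactly $s+t$
members of $\cF$ lie outside $\cW$, and $s+t<N/2$ by \eqref{eq:few}. Each of
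them has $N/2$ neighbors in $\cW$, and hence at least $N/2-t$ neighbors in
$\cF\cap\cW$. It follows that
\[
 e(\cF)\ge(s+t)\left(\frac N2-t\right)
 =\frac{sN}{2}+t\left(\frac N2-s-t\right)
 \ge\frac{sN}{2},
\]
a contradiction.
\end{proof}

\section{Stability and removal}\label{sec:stability}

With a different degree threshold, the argument applies to families of
size exactly $N$.

\begin{corollary}\label{cor:stability}
Let $\cF$ be a family of $N$ even-sized subsets of $[n]$ with
$e(\cF)<N^2/32$. Then some eventown family $\cW$ of size $N$ satisfies
\[
 |\cF\setminus\cW|=|\cW\setminus\cF|\le\frac{16\,e(\cF)}{N}.
\]
\end{corollary}

\begin{proof}
Let $\cE=\{x\in\cF:d(x)<N/8\}$. Summing degrees gives
$|\cF\setminus\cE|\le 16e(\cF)/N<N/2$. If two members of $\cE$ were adjacent,
more than $3N/4$ members of $\cF$ would be orthogonal to both, and
Lemma~\ref{lem:key} would give $e(\cF)\ge 3N^2/64>N^2/32$. So $\cE$ is
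eventown, and by Lemma~\ref{lem:span} we may take $\cW=\Span(\cE)$.
\end{proof}

In particular, $\cF$ becomes eventown after at most $16e(\cF)/N$ deletions.
For comparison, \cite[Corollary~5.2]{HZZ} allows $6\sqrt{e(\cF)}$ deletions
and assumes $e(\cF)<N/2$. Corollary~\ref{cor:stability} provides the wider
edge range called for in \cite[Remark~5.3]{HZZ}.

\section{Concluding remarks}

We have not tried to optimize the constant $1/12$, and we do not settle
Conjecture~\ref{conj:oneill} in its full range. The final count needs an
eventown subfamily that omits at most $N/2$ members of $\cF$. No such
subfamily exists once $s>N/2$, so that part of the conjecture requires a
further idea.

\end{document}
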